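\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal{G}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Best-of-Three Voting on Graphs of Given Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colour the vertices of an $n$-vertex graph independently, blue with probability $1/2-\delta$ and red otherwise, and let each vertex repeatedly take the majority colour of three random neighbours. We determine, up to an absolute constant factor, the largest probability that blue is still present at time $t$ among all graphs of minimum degree at least $d$. This is done for all $\delta$, all $t$ and all $d\le n/4$, and the maximum is attained, up to that factor, by disjoint copies of $K_{d,d}$. We deduce a necessary and sufficient condition for red to win on all such graphs with high probability. Whenever it holds, red wins within $O(\log\delta^{-1}+\log\log n+\log n/\log d)$ steps. For $\delta\to0$ the threshold lies at $d\delta^2=\frac9{10}\log(n/d)$, and above it the worst-case consensus time is $\log_{3/2}\delta^{-1}+\log_2\log d+\log n/\log(d/3)+O(1)$.
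\end{abstract}

\section{Introduction}

A consensus protocol should bring the vertices of a network to a common opinion quickly, using only local information, and that opinion should be the initial majority. In the Best-of-$k$ protocol all vertices simultaneously sample $k$ neighbours, uniformly with replacement, and take the majority opinion of the sample. The case $k=1$ is the voter model, which does not amplify a majority. We consider $k=3$ with two opinions, red and blue.

The complete graph is well understood. Logarithmic bounds on the consensus time are given in \cite{BCNPST,GL}. Recently Becker and Panagiotou \cite{BP} found the limit laws of the winner and of the consensus time. In particular, for a bias $\delta\gg n^{-1/2}$ bounded away from $1/2$, the time is $\log_{3/2}\delta^{-1}+\log_2\log n+O(1)$.

Most results for other graphs rely on expansion or on a random structure. Best-of-two on expanders was analysed in \cite{CER,CERRS}, and Best-of-$k$ with odd $k\ge5$ on sparse random graphs in \cite{AD}. Shimizu and Shiraga treated Best-of-three on stochastic block models \cite{SS1} and on expanders \cite{SS2}. On a random $d$-regular graph, for example, they obtain consensus in $O(\log\delta^{-1}+\log\log n+\log n/\log d)$ steps from every configuration whose bias $\delta$ is a large enough multiple of $\max\{1/d,\sqrt{\log n/n}\}$.

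Kang and Rivera \cite{KR} showed that expansion is not needed if the initial colours are random. Let each vertex be blue independently with probability $1/2-\delta$. They proved that red wins within $O(\log\log n+\log\delta^{-1})$ steps, with high probability, on every graph of minimum degree $d=n^{\Omega(1/\log\log n)}$, provided that $\delta\ge(\log d)^{-C}$. Cruciani, Mimun, Quattropani and Rizzo \cite{CMQR} later studied noisy versions of the protocol for constant $\delta$ and minimum degree $\omega(\log n)$. They found the noise level below which the red majority persists for a superpolynomial time.

\subsection{Main Results}

Let $\G(n,d)$ be the class of graphs on $n$ vertices with minimum degree at least $d$. Throughout, each vertex is initially blue independently with probability $p=1/2-\delta$, where $0<\delta<1/2$. Logarithms are natural unless a base is shown. In asymptotic statements $d$ and $\delta$ depend on $n$, and w.h.p.\ means with probability $1-o(1)$.

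Put $f(x)=3x^2-2x^3$. The \emph{binomial chain} is the Markov chain
\[
Y_0\sim\tfrac1d\Bin(d,p),\qquad Y_{t+1}\sim\tfrac1d\Bin\bigl(d,f(Y_t)\bigr).
\]
Write $s_t(p)=\Prob(Y_t\ne0)$ and $q(p)=\lim_{t\to\infty}s_t(p)$. These quantities depend on $d$, but not on $n$ or on any graph. Our main result says that they govern the whole class $\G(n,d)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for all $n>d\ge1$, all $p$, all $t\ge0$ and every $G\in\G(n,d)$,
\[
\Prob(\text{some vertex is blue at time }t)\le C\,\frac nd\,s_t(p).
\]
If $n\ge4d$, then $\G(n,d)$ contains a graph on which, for all $p$ and $t$, this probability is at least $1-(1-s_t(p))^{n/(6d)}$. It also contains a connected graph on which it is at least $1-(1-e^{-3t/d}s_t(p))^{n/(6d)}$.
\end{theorem}

Thus for $n\ge4d$ the worst-case probability has order $\min\{1,\frac nds_t(p)\}$, uniformly in all four parameters. This gives an exact criterion for consensus.

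\begin{theorem}\label{thm:iff}
Let $2\le d\le n/4$. All vertices eventually become red w.h.p.\ on every $G\in\G(n,d)$ if and only if $\frac nd\,q(p)\to0$. In that case they do so w.h.p.\ within
\[
O\Bigl(\log\delta^{-1}+\log\log n+\frac{\log n}{\log d}\Bigr)
\]
steps.
\end{theorem}

The next theorem makes the threshold and the time explicit. Let
\[
T=\log_{3/2}\frac1\delta+\log_2\log d+\frac{\log n}{\log(d/3)}.
\]

\begin{theorem}\label{thm:explicit}
There is an absolute constant $C_0$ such that the following hold for every fixed $\eps>0$ and $4\le d\le n/4$.
\begin{enumerate}
\item[(a)] Let $d\delta^2\to\infty$. Suppose that $d\delta^2\ge C_0\log(n/d)$, or that $\delta\to0$ and $d\delta^2\ge(\frac9{10}+\eps)\log(n/d)$. Then on every $G\in\G(n,d)$, w.h.p.\ all vertices are red at time $T+O(1)$.
\item[(b)] Under the hypotheses of (a), if $\delta\le1/4$, there is a connected $G\in\G(n,d)$ on which w.h.p.\ some vertex is blue at time $T-O(1)$.
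\item[(c)] Suppose that $\delta\to0$, $n/d\to\infty$ and $d\delta^2\le(\frac9{10}-\eps)\log(n/d)$. Then there is a $G\in\G(n,d)$ on which w.h.p.\ blue never disappears, and a connected one on which w.h.p.\ blue is present at time $d$.
\end{enumerate}
\end{theorem}

The hypotheses of \cite{KR} imply $d\delta^2\gg\log n$ and $T=O(\log\log n+\log\delta^{-1})$, so part (a) contains the theorem of Kang and Rivera. For constant $\delta$ it lowers the required degree from $n^{\Omega(1/\log\log n)}$ to $O(\log n)$. It also lowers the required bias from $(\log d)^{-C}$ to order $\sqrt{\log(n/d)/d}$ when $n/d\to\infty$. Part (b) shows that the degree condition of \cite{KR} is the right one if a time of $O(\log\log n)$ is required. The bounds of \cite{SS1,SS2} are not comparable with ours: they need expansion, but allow adversarial initial colours and, on good expanders, a smaller bias. The constant $9/10$ agrees with the Gaussian limit in \cite{BP}, although we need tail estimates beyond the range of that limit.

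The proof does not use the voting-DAG of \cite{KR}. As in \cite{CMQR}, we follow the fraction of each colour in each neighbourhood. However, concentration and a union bound over the vertices would lose both the constant $9/10$ and the factor $1/d$ in Theorem~\ref{thm:main}. We therefore propagate convex test functions, starting from an inequality of Hoeffding \cite{H56}. Comparison through convex test functions is a known method for interacting diffusions \cite{CFG,Hut}. The obstacle here is that $f$ is not convex, and most of the work goes into overcoming it.

We leave two questions open. We do not compute the exponential rate of $q(p)$ for fixed $\delta$. Nor do we determine which colour eventually wins on a connected graph below the threshold.

\section{Model and Proof Strategy}\label{sec:model}

Let $\xi_t(v)=1$ if $v$ is blue at time $t$, and $\xi_t(v)=0$ otherwise. For $\phi:V\to\mathbb R$ let $A\phi(v)$ be the average of $\phi$ over the neighbours of $v$. Define
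\[
\pi_0(v)=p,\qquad \pi_{t+1}(v)=f(A\xi_t(v)).
\]
Let $\mathcal F_t$ be generated by $\xi_0,\dots,\xi_{t-1}$. Then $\pi_t$ is $\mathcal F_t$-measurable. Given $\mathcal F_t$, the colours $\xi_t(v)$ are independent with means $\pi_t(v)$.

Put $\sigma=d^{-1/2}$, and let $Y^x$ have the law of $\frac1d\Bin(d,x)$, so that its variance is $x(1-x)\sigma^2$. We write the binomial chain as
\[
Z_0=x,\qquad Y_t\sim Y^{Z_t},\qquad Z_{t+1}=f(Y_t),
\]
and define $s_t(x)$ and $q(x)$ accordingly for all $x\in[0,1]$. The function $f$ is increasing and $\frac32$-Lipschitz, with $y^2\le f(y)\le3y^2$, and $f'\ge9/8$ on $[1/4,3/4]$. Hence the chain is stochastically monotone, and $s_t(x)$ is non-decreasing in $x$. As $0$ is absorbing, $s_t(x)$ is non-increasing in $t$. By symmetry $s_t(1/2)\ge1/2$. We use these facts without further comment. The letters $c,C$ denote positive constants, which may change from line to line and are absolute unless we say otherwise.

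The link between the graph and the chain is the following inequality.

\begin{lemma}\label{lem:hoeffding}
Let $\bar X$ be the average of $D\ge d$ independent $\{0,1\}$-valued random variables, and let $x=\E\bar X$. Then $\E\psi(\bar X)\le\E\psi(Y^x)$ for every convex $\psi$.
\end{lemma}

\begin{proof}
Theorem 3 of \cite{H56} states that, among sums of $D$ independent trials with a given mean, the binomial maximises the expectation of every convex function. So we may assume that the trials are identically distributed. Then $\bar X$ is the conditional expectation, given the total, of the average of the first $d$ trials. Jensen's inequality finishes the proof.
\end{proof}

If $f$ were convex, Lemma~\ref{lem:hoeffding} could be iterated to compare each neighbourhood with the chain. Since $f$ is convex only on $[0,1/2]$, we stop the process when the average of $\pi_i$ over some neighbourhood exceeds a threshold. The threshold depends on the remaining time, and is chosen so that the chain started from it survives for that time with probability bounded away from zero. Such a stop involves at least $d$ vertices, and Markov's inequality turns this into the factor $n/d$.

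\begin{remark}
The factor $C$ cannot be removed by proving that disjoint copies of $K_{d,d}$ are exactly extremal, because they are not. Take $n=12$, $d=2$, $t=1$ and $r=p/(1-p)$. Three copies of $K_{2,2}$ are all red with probability $(1-p)^{12}(1+r/2)^6$. For four triangles the probability is $(1-p)^{12}(1+3r/4)^4$, which is smaller.
\end{remark}

Section~\ref{sec:graph} proves Theorem~\ref{thm:main}. Section~\ref{sec:chain} estimates $s_t$ and deduces Theorems~\ref{thm:iff} and~\ref{thm:explicit}.

\section{Reduction to the Chain}\label{sec:graph}

Let $K\ge48$ be an absolute constant, to be fixed in Lemma~\ref{lem:track}. Until the proof of Theorem~\ref{thm:main} we assume that $d$ is large in terms of $K$. Put
\[
g(x)=f(x)+K\sigma x\qquad(0\le x\le1/2).
\]
The ratio $g(x)/x$ increases from $K\sigma$ to $1+K\sigma$. So $g$ has a unique fixed point $b_\infty\in(0,1/2)$, and $g(x)<x$ on $(0,b_\infty)$. Define $b_1<b_2<\dots<b_\infty$ by
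\[
b_1=K\sigma,\qquad g(b_{k+1})=b_k .
\]
The threshold used when $k$ steps remain is $a_k=b_k+\sigma$.

Let $\tilde f$ equal $f$ on $[0,1/2]$ and its tangent at $1/2$ on $[1/2,1]$. It is convex, increasing and $\frac32$-Lipschitz, and $f(y)\le\tilde f(y)\le3y^2$. Let $\mathcal C$ be the cone of non-negative, non-decreasing, convex functions on $[0,\infty)$. For $\phi\in\mathcal C$ and $x\in[0,1]$ put
\[
U\phi(x)=\E\,\phi\bigl(\tilde f(Y^x)\bigr).
\]
This is a Bernstein polynomial of the convex non-decreasing function $\phi\circ\tilde f$, so it is convex and non-decreasing. Let $L_k\phi$ equal $U\phi$ on $[0,a_k]$ and the tangent to $U\phi$ at $a_k$ on $[a_k,\infty)$. Then $L_k$ is additive and maps $\mathcal C$ into itself. Finally, define functions in $\mathcal C$ by
\[
\theta_0(x)=\chi_0(x)=dx,\qquad \theta_k(x)=\frac{(x-b_k)_+}{\sigma},\qquad \chi_k=\theta_k+L_k\chi_{k-1}\quad(k\ge1).
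\]

Fix $G\in\G(n,d)$ and $t\ge1$. Let $\tau$ be the first $i<t$ such that $A\pi_i(v)>a_{t-i}$ for some $v$, and let $\tau=t$ if there is none. For $i<t$ the event $\{\tau>i\}$ lies in $\mathcal F_i$. On this event, Lemma~\ref{lem:hoeffding} and Jensen's inequality give, for $\phi\in\mathcal C$,
\[
\E\bigl[\phi(\pi_{i+1}(v))\mid\mathcal F_i\bigr]\le U\phi(A\pi_i(v))=L_{t-i}\phi(A\pi_i(v))\le A\bigl((L_{t-i}\phi)\circ\pi_i\bigr)(v).
\]
Therefore $\max_v\E[\phi(\pi_{i+1}(v));\tau\ge i+1]\le\max_v\E[L_{t-i}\phi(\pi_i(v));\tau\ge i]$. By iteration,
\begin{equation}\label{eq:iterate}
\E[\phi(\pi_i(v));\,\tau\ge i]\le L_tL_{t-1}\cdots L_{t-i+1}\phi\,(p)\qquad(0\le i\le t,\ v\in V).
\end{equation}
Suppose that $\tau=t-k$ with $k\ge1$, and that $v$ causes the stop. As $\theta_k(a_k)=1$, Jensen's inequality gives
\[
\sum_{w\in V}\theta_k(\pi_{t-k}(w))\ge\deg(v)\,\theta_k(A\pi_{t-k}(v))\ge d.
\]
By Markov's inequality and \eqref{eq:iterate}, $\Prob(\tau=t-k)\le\frac ndL_t\cdots L_{k+1}\theta_k(p)$. Also
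\[
\Prob(\tau=t,\ \xi_t\not\equiv0)\le\sum_{w\in V}\E[\pi_t(w);\tau\ge t]\le\frac ndL_t\cdots L_1\theta_0(p).
\]
Since $\chi_t=\sum_{k=0}^tL_t\cdots L_{k+1}\theta_k$, adding these bounds proves the following.

\begin{proposition}\label{prop:chi}
For every $G\in\G(n,d)$ and $t\ge1$ we have $\Prob(\xi_t\not\equiv0)\le\frac nd\chi_t(p)$.
\end{proposition}

The graph plays no further part in the upper bound. To compare $\chi_t$ with $s_t$ we need two facts about the binomial distribution.

\begin{lemma}\label{lem:binomial}
(i) If $0\le x\le y\le1$, then $\E(Y^x-y)_+\le3\sigma\,\Prob(Y^x>y)$.

(ii) There is $C_1=C_1(K)$ such that $d\,\E\tilde f(Y^x)\le C_1s_1(x)$ for all $x\le(K+2)\sigma$. In particular $s_1(\sigma)\ge1/C_1$.
\end{lemma}

\begin{proof}
Let $N=dY^x$. For (i), put $j_0=\lceil dy+\sqrt d\rceil$. For $j_0\le j<d$ and $x>0$,
\[
\frac{\Prob(N=j+1)}{\Prob(N=j)}=\frac{(d-j)x}{(j+1)(1-x)}\le\frac{dy}{dy+\sqrt d}\le\frac1{1+\sigma}.
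\]
Hence $\E(N-j_0)_+\le\sqrt d\,\Prob(N\ge j_0)$, and so $\E(N-dy)_+\le(2\sqrt d+1)\Prob(N>dy)$.

For (ii), let $z=dx\le(K+2)\sqrt d$. We have $\E N^4\le C(z+z^4)$ and $\E N^2\ge\max\{z,z^2\}$, so $\E N^4\le CK^2d\,\E N^2$. Let $N'$ be $\Bin(d,f(Y^x))$ given $Y^x$. Then $\E N'\ge\E N^2/d$ and
\[
\E N'^2\le\E N'+9\,\E N^4/d^2\le CK^2\,\E N'.
\]
Thus $s_1(x)=\Prob(N'\neq0)\ge\E N'/(CK^2)$ by the Cauchy--Schwarz inequality, while $d\,\E\tilde f(Y^x)\le3\E N^2/d\le3\E N'$. The last claim follows from $d\,\E\tilde f(Y^\sigma)\ge d\sigma^2=1$.
\end{proof}

The next lemma explains the choice of thresholds. A chain started just above $b_k$ is unlikely to exceed any later $b_j$, and yet it has a fair chance of surviving for $k$ steps. Define
\[
r_k(x)=\Prob\bigl(Z_i>b_{k-i}\text{ for some }1\le i\le k-1\mid Z_0=x\bigr).
\]

\begin{lemma}\label{lem:track}
If $K$ is large enough, there is $c_1=c_1(K)>0$ such that for all large $d$ and all $k\ge1$,
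\[
\text{(i)}\quad r_k(b_k+2\sigma)\le\frac1{12},\qquad\qquad\text{(ii)}\quad s_k(b_k)\ge c_1.
\]
\end{lemma}

\begin{proof}
For $k=1$ we have $r_1=0$, and (ii) follows from Lemma~\ref{lem:binomial}. Let $k\ge2$ and $\lambda=17/16$. In this proof the constants in $O(\cdot)$ do not depend on $K$.

Since $f'(y)\le6y$, we have $f(x+u)\le f(x)+6xu+3u^2$ for $u\ge0$. So for $K\sigma\le x\le1/2$,
\begin{equation}\label{eq:margin}
f(x+2\sigma)\le f(x+K\sigma/12)\le g(x)-K\sigma x/3.
\end{equation}
For such $x$ and $z\le x+2\sigma$, Chebyshev's inequality then gives
\begin{equation}\label{eq:onestep}
\Prob\bigl(f(Y^z)>g(x)-K\sigma x/3\bigr)\le\Prob(Y^z-z>K\sigma/24)=O(x/K^2).
\end{equation}

\emph{Proof of (i).} We construct numbers $z_i\le b_{k-i}$ below which the chain is likely to stay. Put $z_1=b_{k-1}-K\sigma b_k/3$. By \eqref{eq:onestep}, $\Prob(Z_1>z_1)=O(K^{-2})$. Given $z_i$, there are three cases.

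If $z_i\ge1/4$, put $\ell_i=b_{k-i}-z_i$ and $z_{i+1}=b_{k-i-1}-\lambda\ell_i$. As $f'\ge9/8$ on $[z_i,b_{k-i}]$,
\[
f(z_i)\le b_{k-i-1}-\tfrac98\ell_i=z_{i+1}-\ell_i/16.
\]
So, given $Z_i\le z_i$, the event $Z_{i+1}>z_{i+1}$ requires $Y_i>z_i+\ell_i/24$. This has probability $O(\sigma^2/\ell_i^2)$.

If $K\sigma<z_i<1/4$, put $z_{i+1}=g(z_i)$. Then $z_{i+1}\le b_{k-i-1}$ and $z_{i+1}\le\frac45z_i$. Given $Z_i\le z_i$, the event $Z_{i+1}>z_{i+1}$ has probability $O(z_i/K^2)$ by \eqref{eq:onestep}.

If $z_i\le K\sigma$, stop. This happens for some $i\le k-1$, because $b_1=K\sigma$.

The steps of the first kind, if any, come first, and for them $\ell_i\ge\lambda^{i-1}K\sigma/12$. So both kinds of failure probability form geometric series with sum $O(K^{-2})$. Finally, for $x\le K\sigma$ we have $\E f(Y^x)\le3x^2+3x/d\le4K\sigma x$. By Markov's inequality, a chain started in $[0,K\sigma]$ first leaves this interval at step $j$ with probability at most $(4K\sigma)^j$. As every $b_j$ is at least $K\sigma$, we obtain $r_k(b_k+2\sigma)=O(K^{-2})+O(K\sigma)$. This proves (i).

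\emph{Proof of (ii) when $b_k<1/4$.} Put $\eta=d^{-1/4}$. Since $g(\eta)\le K\sigma$, we have $b_j\ge\eta$ for $j\ge2$. For these $j$,
\[
b_{j-1}\le(1+K\eta)f(b_j)\le\tfrac72b_j^2.
\]
It follows that $\sigma\le\frac72b_1\le(7/8)^{2^{k-1}}$, so $2^{k-1}\le4\log d$.

Suppose that $Z_i\ge\rho b_j$ with $j\ge2$ and $\rho\in[1/2,1]$. By Chebyshev's inequality, $Y_i\ge(1-\eta)\rho b_j$ with probability at least $1-2\eta$. Since $f(ux)\ge u^2f(x)$ for $u\in[0,1]$, this implies $Z_{i+1}\ge\nu\rho^2b_{j-1}$, where $\nu=1-(K+2)\eta$. Starting from $\rho=1$, the factor after $i\le k-1$ such steps is
\[
\nu^{2^i-1}\ge1-4(K+2)\eta\log d\ge1/2.
\]
Hence $Z_{k-1}\ge b_1/2\ge\sigma$ with probability at least $1-2k\eta\ge1/2$. Therefore $s_k(b_k)\ge1/(2C_1)$.

\emph{Proof of (ii) when $b_k\ge1/4$.} Now put $\ell_i=32K\sigma\lambda^{i-1}$ and $z_i=b_{k-i}+\ell_i$. By the Berry--Esseen theorem, $Y_0\ge b_k+32K\sigma$ with probability at least some $c(K)>0$. In that case $Z_1\ge f(b_k)+36K\sigma\ge z_1$.

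Let $i^*\le k-1$ be the first $i\ge1$ with $z_i>1/2$ or $b_{k-i}<1/4$. For $1\le i<i^*$,
\[
f(z_i)\ge b_{k-i-1}-K\sigma+\tfrac98\ell_i\ge z_{i+1}+\ell_i/32.
\]
So, given $Z_i\ge z_i$, the event $Z_{i+1}<z_{i+1}$ has probability $O(\sigma^2/\ell_i^2)$. These probabilities sum to $O(K^{-2})\le1/2$. Thus $Z_{i^*}\ge z_{i^*}$ with probability at least $c(K)/2$. From there the chain survives the remaining steps with probability at least $1/2$ if $z_{i^*}>1/2$, and at least $1/(2C_1)$ if $b_{k-i^*}<1/4$.
\end{proof}

We now fix $K$, so that $c_1$ and $C_1$ become absolute constants.

\begin{lemma}\label{lem:chi}
For all large $d$, all $k\ge1$ and all $x\le b_k$ we have $\chi_k(x)\le Cs_k(x)$.
\end{lemma}

\begin{proof}
Let $F_k=U\chi_{k-1}$ and $m_k=F_k(b_k+2\sigma)$. On $[0,b_k]$ we have $\chi_k=F_k$. By convexity $F_k(a_k)\le m_k$ and $F_k'(a_k)\le m_k/\sigma$, so
\begin{equation}\label{eq:linear}
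\chi_k\le(1+m_k)(1+\theta_k)\quad\text{on }[0,\infty).
\end{equation}
Put $M_k=\max_{1\le j<k}m_j$, with $M_1=0$. We claim that
\begin{equation}\label{eq:claim}
F_k(x)\le6(1+M_k)\,r_k(x)+C_1s_k(x)\qquad(x\le b_k+2\sigma).
\end{equation}
For $k=1$ this is Lemma~\ref{lem:binomial}(ii). Let $k\ge2$, and let $y<1/2$ solve $f(y)=b_{k-1}$. By \eqref{eq:margin}, $x\le y$. On $\{Y^x>y\}$ we have $\theta_{k-1}(\tilde f(Y^x))\le\frac32(Y^x-y)/\sigma$. So \eqref{eq:linear} and Lemma~\ref{lem:binomial}(i) give
\[
\E\bigl[\chi_{k-1}(\tilde f(Y^x));\,Y^x>y\bigr]\le6(1+m_{k-1})\,\Prob(Z_1>b_{k-1}),
\]
where $Z_1=f(Y^x)$. On $\{Y^x\le y\}$ we have $\chi_{k-1}(\tilde f(Y^x))=F_{k-1}(Z_1)$, to which the induction hypothesis applies. Now \eqref{eq:claim} follows from the identities
\[
r_k(x)=\Prob(Z_1>b_{k-1})+\E[r_{k-1}(Z_1);Z_1\le b_{k-1}],\qquad s_k(x)=\E s_{k-1}(Z_1).
\]

Take $x=b_k+2\sigma$ in \eqref{eq:claim}. Lemma~\ref{lem:track}(i) gives $m_k\le\frac12(1+M_k)+C_1$, so by induction $m_k\le1+2C_1$ for all $k$. Next, apply the Markov property at the first $i\ge1$ with $Z_i>b_{k-i}$. Lemma~\ref{lem:track}(ii) gives $s_k(x)\ge c_1r_k(x)$. Substituting both bounds into \eqref{eq:claim} proves the lemma.
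\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The all-red state is absorbing, so $\Prob(\xi_t\not\equiv0)\le\min\{1,np\}$. This settles $t=0$, since $s_0(p)=1-(1-p)^d\ge\frac12\min\{1,dp\}$. It also settles bounded $d$, since
\begin{equation}\label{eq:smalld}
s_t(p)\ge q(p)\ge\Prob(Y_1=1)\ge p\,f(1/d)^d.
\end{equation}
Let $d$ be large and $t\ge1$. If $p\le b_t$, combine Proposition~\ref{prop:chi} with Lemma~\ref{lem:chi}. If $p>b_t$, then $\frac nds_t(p)\ge c_1$ and the bound is trivial.

For the lower bounds, take $\lfloor n/(2d)\rfloor-1\ge n/(6d)$ disjoint copies of $K_{d,d}$, and a clique on the remaining vertices, of which there are at least $2d$. In each copy, follow the blue fraction of one side at even times and of the other side at odd times. This is the binomial chain, and different copies are independent, which gives the first bound.

To make the graph connected, join one vertex of each copy to the clique. That vertex avoids its new edge in its first $3t$ samples with probability $(d/(d+1))^{3t}\ge e^{-3t/d}$. Conditionally on this, its copy evolves up to time $t$ as if it were isolated. So, independently for different copies, with probability at least $e^{-3t/d}s_t(p)$ the new edge is avoided and the copy contains a blue vertex at time $t$.
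\end{proof}

\section{The Binomial Chain}\label{sec:chain}

Write $\beta_t=1/2-Z_t$ for the bias and $\zeta_t=Y_t-Z_t$ for the noise. Then
\[
\beta_{t+1}=h(\beta_t-\zeta_t),\qquad h(y)=\tfrac32y-2y^3,
\]
and $h$ is increasing on $[-1/2,1/2]$. Conditionally on the past, Hoeffding's bounds \cite{H63} give $\E e^{u\zeta_t}\le e^{u^2/(8d)}$ and $\Prob(\zeta_t\ge u)\le e^{-2du^2}$ for $u\ge0$. We begin with a lower bound on $q$.

\begin{lemma}\label{lem:lower}
For every $\eps>0$ there are $\delta_0,c>0$, depending only on $\eps$, such that $q(1/2-\delta)\ge c\exp\bigl(-(\frac{10}9+\eps)d\delta^2\bigr)$ for all $d$ and all $\delta\le\delta_0$.
\end{lemma}

\begin{proof}
For each $\eps'>0$ there is $c'>0$ such that
\begin{equation}\label{eq:stirling}
\Prob(Y^x\ge x+u)\ge c'e^{-(2+\eps')du^2}
\end{equation}
whenever $|x-1/2|$ and $u\ge0$ are small enough in terms of $\eps'$. For large $d$ this follows by applying Stirling's formula to the $\lfloor\sqrt d\rfloor$ integers just above $d(x+u)$. For bounded $d$ it follows from $\Prob(Y^x=1)=x^d$.

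Fix $m$, and let $S=\sum_{i<m}(4/9)^i$ and $u_i=(2/3)^i\delta/S$. Define $y_0=\delta$ and $y_{i+1}=\frac32(y_i-u_i)$. Since $\sum_{i<m}(2/3)^iu_i=\delta$, we have $0\le y_i\le(3/2)^m\delta$ for $i\le m$, and $y_m=0$. As $h(y)\le\frac32y$ for $y\ge0$,
\[
q(\tfrac12-y_i)\ge\Prob\bigl(Y^{1/2-y_i}\ge\tfrac12-y_i+u_i\bigr)\,q(\tfrac12-y_{i+1}).
\]
By \eqref{eq:stirling} and $\sum_{i<m}u_i^2=\delta^2/S$, we get $q(1/2-\delta)\ge\frac12c'^m\exp(-(2+\eps')d\delta^2/S)$. Finally, $2/S\to10/9$ as $m\to\infty$.
\end{proof}

The matching upper bound also controls the time.

\begin{proposition}\label{prop:upper}
There are absolute constants $\kappa,C>0$ such that for $d\ge4$, integers $1\le m\le d$ and $t\ge\log_{3/2}\delta^{-1}+\log_2\log d+m+C$,
\[
s_t(1/2-\delta)\le Ce^{-\kappa d\delta^2}+C(3/d)^m.
\]
Given $\eps>0$, one may take $\kappa=\frac{10}9-\eps$ for $\delta\le\delta_0(\eps)$, with $C$ depending on $\eps$.
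\end{proposition}

\begin{proof}
We may assume that $d\delta^2$ is large. The proof has three steps: i) the chain reaches $[0,1/200]$; ii) from there it dies out; iii) the constant $\kappa$ is improved.

\emph{Step i).} Except with probability $Ce^{-cd\delta^2}$, we have $\zeta_t\le(5/4)^t\delta/100$ for all $t$. On this event, until $\beta_t$ first exceeds $1/10$, induction gives $\beta_t\ge1.4^t\delta$ and
\[
\beta_{t+1}\ge\tfrac32\beta_t\bigl(1-\tfrac1{100}0.9^t\bigr)\bigl(1-\tfrac43\beta_t^2\bigr)\ge1.4\beta_t.
\]
The $\beta_t$ involved grow geometrically and are at most $1/10$. So the product of all the bracketed factors is bounded below by a positive constant. Hence $Z_t\le2/5$ for some $t\le\log_{3/2}\delta^{-1}+C$.

On $[0,2/5]$ we have $f(x)\le0.88x$. So $O(1)$ further steps with $\zeta_t\le10^{-4}$ bring $Z_t$ below $1/200$. This fails with probability at most $Ce^{-cd}$.

\emph{Step ii).} Restart the chain from $Z_0\le1/200$. Let $N_i=dY_i$ if $Y_0,\dots,Y_i\le1/100$, and $N_i=0$ otherwise. Since $f(1/100)\le1/200$, the probability that $N_i\ne dY_i$ is at most $(i+1)e^{-cd}$. Given the past, $N_{i+1}$ is dominated by a binomial variable of mean at most $3N_i^2/d$. Therefore
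\begin{equation}\label{eq:mgf}
\E[4^{N_{i+1}}\mid N_0,\dots,N_i]\le e^{9N_i^2/d}\le4^{7N_i^2/d}.
\end{equation}
Put $n_0=d/100$ and $n_{i+1}=7n_i^2/d$. For $0\le N\le d/100$ we have $7N^2/d\le n_{i+1}+\frac12(N-n_i)_+$. Hence $J_i=\E4^{(N_i-n_i)_+}$ satisfies $J_0=1$ and $J_{i+1}\le1+\sqrt{J_i}$, so $J_i\le3$ for all $i$. At $i_0=\lceil\log_2\log d\rceil$ we have $n_{i_0}=\frac d7(0.07)^{2^{i_0}}\le1$, and thus $\E4^{N_{i_0}}\le12$.

Next, for every integer $0\le N\le d/100$,
\[
e^{9N^2/d}-1\le\frac{9N^2}de^{9N^2/d}\le\frac3de^{9/d}(4^N-1).
\]
The second inequality is an equality for $N\le1$, and follows from $3N^2e^{0.09N}\le4^N-1$ for $N\ge2$. By \eqref{eq:mgf}, $\E(4^{N_i}-1)$ is multiplied by at most $3e^{9/d}/d$ at each step. So $\Prob(N_{i_0+m}\ne0)\le4e^9(3/d)^m$. Together with step i), this proves the first assertion.

\emph{Step iii).} Choose $\gamma\in(1,3/2)$ and $\rho\in(0,1)$ with $2(1-\gamma^{-2})(1-\rho)^2\ge\frac{10}9-\eps$. Choose $M\ge1$ with $\kappa M^2\ge2$, where $\kappa$ is the constant just obtained. Take $\delta_0<1/(2M)$ so small that $h(y)\ge\gamma y$ on $[0,M\delta_0]$. Let $W_t=\sum_{i\le t}\gamma^{-i}\zeta_i$. The maximal inequality for the exponential supermartingale gives
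\[
\Prob\bigl(\sup_tW_t\ge(1-\rho)\delta\bigr)\le\exp\bigl(-2(1-\gamma^{-2})(1-\rho)^2d\delta^2\bigr).
\]
Outside this event, and up to the first $t$ with $\beta_t-\zeta_t>M\delta$, induction gives $\beta_t-\zeta_t\ge\gamma^t(\delta-W_t)>\rho\gamma^t\delta$. So that first $t$ is bounded in terms of $\eps$. As $h(y)\ge y$ on $[0,1/2]$, we then have $\beta_{t+1}>M\delta$. Now apply the first assertion with bias $M\delta$.
\end{proof}

Close to the threshold the chain may linger near $1/2$. The next bound shows that this costs only $O(\log d)$ further steps.

\begin{proposition}\label{prop:critical}
For all large $d$, all $p$, all $n>d$ and $t\ge C(\log d+\log n/\log d)$, we have $s_t(p)\le Cq(p)+n^{-2}$.
\end{proposition}

\begin{proof}
For integers $1\le m\le\log d$ put $\eta_m=B\sqrt{m/d}$, where $B$ is a large constant, and let $I_m=(0,\frac12-\eta_m]$. We first show that, from any value of $Y_0$,
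\begin{equation}\label{eq:linger}
\Prob(Y_0,\dots,Y_t\in I_m)\le d^{2m}\,0.8^{mt}.
\end{equation}
Let $H(y)=\bigl(y/(\frac12-y)\bigr)^m$ on $I_m$, and $H=0$ elsewhere. For $y\in I_m$ with $y\ge1/d$ we have $d^{-m}\le H(y)\le(2\eta_m)^{-m}\le d^m$. So it suffices to prove $\E H(Y^x)\le0.8^mH(y)$ for such $y$, where $x=f(y)$.

Put $w=1+2y-2y^2\ge1$ and $\beta=\frac12-x$. Then $\beta=(\frac12-y)w$ and $x\le\frac23yw$. We have $\E(dY^x)^m\le\sum_{j=1}^mS(m,j)(dx)^j$, where the Stirling numbers $S(m,j)$ are at most $\binom mjm^{m-j}$ and at most $j^m/j!$. If $y\ge100m/d$, the first bound gives
\[
\E(Y^x)^m\le(x+m/d)^m\le(0.68yw)^m.
\]
If $y<100m/d$, then $dx\le d^{-0.9}$, and the second bound gives
\[
\E(dY^x)^m\le\sum_{j\ge1}\frac{d^{\log j-0.9j}}{j!}\le e\,d^{-0.9}\le2^{-m}.
\]
So again $\E(Y^x)^m\le(0.68yw)^m$. Hence the event $\{Y^x\le x+\beta/100\}$ contributes at most $(0.68yw)^m/(0.99\beta)^m\le0.7^mH(y)$ to $\E H(Y^x)$.

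Its complement contributes at most $(2\eta_m)^{-m}e^{-cd\beta^2}$. If $y\ge1/4$, then $H(y)\ge(4\beta)^{-m}$, and the ratio of this contribution to $H(y)$ is at most $(2ue^{-cB^2u^2})^m$, where $u=\beta/\eta_m\ge1$. If $y<1/4$, the ratio is at most $d^{2m}e^{-cd/16}$. In both cases it is at most $0.1^m$ for large $B$ and $d$. This proves \eqref{eq:linger}.

Let $E_m$ be the event that some $Y_i$ exceeds $\frac12-\eta_m$. At such a time $Z_{i+1}\ge\frac12-\frac32\eta_m$, so Lemma~\ref{lem:lower} and the Markov property give $\Prob(E_m)\le e^{Cm}q(p)$. Now take $m=\lfloor\log d\rfloor$. If $Y_{2t}\ne0$, then one of three events occurs:
\begin{itemize}
\item $E_1$;
\item $Y_0,\dots,Y_t\in I_m$;
\item the chain first exceeds $\frac12-\eta_m$ by time $t$, and stays in $I_1$ for $t$ steps from then on.
\end{itemize}
By \eqref{eq:linger},
\[
s_{2t}(p)\le e^Cq(p)+d^{2m}0.8^{mt}+d^{C+2}\,0.8^t\,q(p),
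\]
and the proposition follows.
\end{proof}

It remains to combine these estimates with Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
(a) Take $C_0=\max\{1,2/\kappa\}$, with $\kappa$ the absolute constant of Proposition~\ref{prop:upper}. Under either hypothesis $d\ge4\log(n/d)$ for large $n$, and hence $d\ge\log n$. So $m=\lceil\log n/\log(d/3)\rceil\le d$. By Theorem~\ref{thm:main} and Proposition~\ref{prop:upper}, at some time $t=T+O(1)$,
\[
\Prob(\xi_t\not\equiv0)\le C\,\frac nd\,e^{-\kappa d\delta^2}+\frac Cd.
\]
Under the first hypothesis the first term is at most $Ce^{-\kappa d\delta^2/2}$. Under the second we may take any fixed $\kappa$ strictly between $(\frac9{10}+\eps)^{-1}$ and $\frac{10}9$. In both cases the bound is $o(1)$, because $d\delta^2\to\infty$.

(b) Since $\beta_{t+1}\le\frac32(\beta_t-\zeta_t)_+$, we have $\beta_t\le(3/2)^t\bigl(\delta+\sum_{i\ge0}(2/3)^i|\zeta_i|\bigr)$. The sum has expectation $O(\sigma)=o(\delta)$. So w.h.p.\ $Z_{t_1}\ge1/4$ at $t_1=\max\{0,\lfloor\log_{3/2}(1/(8\delta))\rfloor\}$.

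Put $x_i=4\cdot16^{-2^i}$, so that $x_0=1/4$ and $x_{i+1}=x_i^2/4$. If $Z_{t_1+i}\ge x_i$, then with probability at least $1-4/(dx_i)$ we have $Y_{t_1+i}\ge x_i/2$, and hence $Z_{t_1+i+1}\ge x_{i+1}$. For $i\le t_2=\lfloor\log_2\log d\rfloor-3$ we have $x_i\ge\sigma$. Therefore $s_{t_1+t_2}(p)=1-o(1)$.

From any non-zero state the chain survives one more step with probability at least $1-(1-f(1/d))^d\ge\frac3d(1-C/d)$. Let $m=\max\{0,\lfloor\log n/\log(d/3)\rfloor-2\}$ and $t=t_1+t_2+m=T-O(1)$. Since $d\ge\log n$ and $\delta\ge\sigma$, we have $t=o(d)$. Thus $e^{-3t/d}s_t(p)\ge(1-o(1))(3/d)^m$. If $m=0$, this tends to $1$. If $m>0$, then $\frac nd(3/d)^m\ge d/9\to\infty$. In both cases the bound for the connected graph in Theorem~\ref{thm:main} tends to $1$.

(c) By Lemma~\ref{lem:lower}, $\frac nd\,q(p)\to\infty$. Since $s_t\ge q$, both claims follow from the lower bounds in Theorem~\ref{thm:main}, with $t\to\infty$ and $t=d$ respectively.
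\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
By Theorem~\ref{thm:main} there is a graph on which blue survives for ever with probability at least $1-(1-q(p))^{n/(6d)}$. This tends to $0$ only if $\frac nd\,q(p)\to0$.

Conversely, suppose that $\frac nd\,q(p)\to0$. If $d$ is below the constant required by Proposition~\ref{prop:critical}, then $np\to0$ by \eqref{eq:smalld}, and w.h.p.\ no vertex is ever blue. If $d\delta^2\ge C_0\log n$, apply Theorem~\ref{thm:explicit}(a). In the remaining case $\log d=O(\log\delta^{-1}+\log\log n)$. Theorem~\ref{thm:main} and Proposition~\ref{prop:critical} then show that, after the stated number of steps, blue is present with probability at most $C\frac nd\,q(p)+C/n=o(1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} M.~A. Abdullah and M.~Draief. Global majority consensus by local majority polling on graphs of a given degree sequence. \emph{Discrete Applied Mathematics}, 180:1--10, 2015.

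\bibitem{BCNPST} L.~Becchetti, A.~Clementi, E.~Natale, F.~Pasquale, R.~Silvestri and L.~Trevisan. Simple dynamics for plurality consensus. In \emph{Proc.\ SPAA}, 2014.

\bibitem{BP} J.~Becker and K.~Panagiotou. Limit laws for consensus protocols on the complete graph. arXiv:2605.19131, 2026.

\bibitem{CER} C.~Cooper, R.~Els\"asser and T.~Radzik. The power of two choices in distributed voting. In \emph{Proc.\ ICALP}, 2014.

\bibitem{CERRS} C.~Cooper, R.~Els\"asser, T.~Radzik, N.~Rivera and T.~Shiraga. Fast consensus for voting on general expander graphs. In \emph{Proc.\ DISC}, 2015.

\bibitem{CFG} J.~T. Cox, K.~Fleischmann and A.~Greven. Comparison of interacting diffusions and an application to their ergodic theory. \emph{Probability Theory and Related Fields}, 105:513--528, 1996.

\bibitem{CMQR} E.~Cruciani, H.~A. Mimun, M.~Quattropani and S.~Rizzo. Phase transition of the $k$-majority dynamics in biased communication models. arXiv:2007.15306.

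\bibitem{GL} M.~Ghaffari and J.~Lengler. Nearly-tight analysis for 2-choice and 3-majority consensus dynamics. In \emph{Proc.\ PODC}, 2018.

\bibitem{H56} W.~Hoeffding. On the distribution of the number of successes in independent trials. \emph{Annals of Mathematical Statistics}, 27:713--721, 1956.

\bibitem{H63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{Hut} M.~Hutzenthaler. Interacting diffusions and trees of excursions: convergence and comparison. arXiv:1104.1060.

\bibitem{KR} N.~Kang and N.~Rivera. Best-of-three voting on dense graphs. In \emph{Proc.\ SPAA}, 2019. arXiv:1903.09524.

\bibitem{SS1} N.~Shimizu and T.~Shiraga. Phase transitions of Best-of-two and Best-of-three on stochastic block models. arXiv:1907.12212.

\bibitem{SS2} N.~Shimizu and T.~Shiraga. Quasi-majority functional voting on expander graphs. In \emph{Proc.\ ICALP}, LIPIcs 168, 97:1--97:19, 2020.

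\end{thebibliography}

\end{document}
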